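\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\WBIC}{\mathrm{WBIC}}

\begin{document}

\title{Finite-Time WBIC without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The widely applicable Bayesian information criterion (WBIC) reads the complexity of a singular model from a mean energy, and its derivation requires an equilibrium posterior.
We prove that this relation survives in Langevin learning dynamics that has not equilibrated.
The mean of an explicit effective loss equals the loss at the bottom of the occupied well plus the information stored in the parameters, with the same error $O_p(\sqrt{\ln N})$ as at equilibrium.
The result covers compact wells with arbitrary analytic singularities and every constant learning rate below the stability threshold.
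For $N$ data, $N$ gradient steps suffice, and this exponent cannot be lowered.
The resource-dependent real log canonical threshold is identified as an average of local thresholds over the positions of the learner.
\end{abstract}

\maketitle

\textit{Introduction.---}
A good model describes the data briefly, when both its misfit and the information in its parameters are counted.
For $N$ observations and $d$ identifiable parameters, this information is $(d/2)\ln N$ \cite{Schwarz}.
In singular models it is $\lambda\ln N$, where $\lambda$ is the real log canonical threshold (RLCT) \cite{Watanabe2009}.
WBIC \cite{Watanabe2013} makes it measurable: at inverse temperature $1/\ln N$, the excess energy of the posterior equals the entropy it has lost relative to the prior, to leading order.

Ohzeki recently proposed a finite-time version of this statement, with a resource-dependent threshold $\lambda_R$ \cite{Ohzeki}, as a link to epiplexity \cite{Finzi}.
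That construction writes the endpoint law of the learner as the Gibbs measure of an analytic effective loss and applies the equilibrium asymptotics to it.
It is presented there as a modeling step, and two obstacles separate it from a theorem.
The effective loss depends on $N$, whereas the asymptotic formula concerns a fixed function.
It is also defined through the unknown endpoint density, so the learner cannot evaluate it.

A related gap affects the local learning coefficient (LLC), which is estimated from finite Langevin runs \cite{Lau}.
Hitchcock and Hoogland showed that the assumptions of standard convergence guarantees fail for degenerate losses such as those of deep linear networks, and posed the success of local sampling as an open problem \cite{Hitchcock}.
Cai removed the evaluation noise from an LLC estimator, leaving aside the bias of the sampler \cite{Cai}.
Two rigorous results come closest to ours.
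Larsson constructed a candidate low-temperature limit of the Langevin diffusion on an analytic zero set and left convergence open \cite{Larsson}.
Wang and Zhu proved that the rescaled mean loss approaches the occupation-weighted average of the learning coefficients of the wells \cite[Corollary 2.5]{WangZhu}.
They assume a Poincar\'e-type inequality in each well and use logarithmic cooling, which takes a time exponential in the inverse temperature.
Both works treat a fixed, nonrandom loss.

Here we prove a finite-time WBIC for the discrete update of Ref.~\cite{Ohzeki}, run on the empirical loss, with no assumption on the endpoint density or on mixing.
The effective loss is explicit, and the required number of steps has the same exponent for all singularities.
The proof has two parts.
Small entropy production forces a small relative Fisher information, and a small Fisher information already ties energy to entropy.
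The use of Fisher information in place of mixing is due to Balasubramanian \textit{et al.}\ \cite{Balasubramanian}; see also Ref.~\cite{ChewiWibisono}.
At a constant learning rate, the bound of Ref.~\cite{Balasubramanian} grows linearly with the inverse temperature, which is too weak for our purpose.
Relative to the effective loss, we obtain a bound of order one.

\textit{Regular models.---}
Let $x_1,\dots,x_N$ be independent and identically distributed, and put $\ell(x,\theta)=-\ln p(x|\theta)$ for $\theta\in\mathbb{R}^d$.
We write $L_N=N^{-1}\sum_j\ell(x_j,\cdot)$ and $L=\E_x\ell(x,\cdot)$.
Throughout, $\beta=1/\ln N$ and $n=\beta N$.
The learning rule is the full-gradient Langevin update
\begin{equation}
\theta_{t+1}=\theta_t-\eta\nabla L_N(\theta_t)+\sqrt{2\eta/n}\,\xi_t,
\label{eq:update}
\end{equation}
with independent standard Gaussian vectors $\xi_t$ and a learning rate $\eta$ that does not depend on $N$.

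Suppose first that $L_N$ is quadratic, with a Hessian $H$ whose eigenvalues $\mu_j$ lie in $(0,2/\eta)$.
The stationary law of Eq.~(\ref{eq:update}) is Gaussian with precision $n(H-\eta H^2/2)$.
The mean of $NL_N$ then exceeds its minimum by $\sum_j(2-\eta\mu_j)^{-1}\ln N$.
Thus the usual WBIC is wrong at leading order, however long the chain is run.
The stationary density is proportional to $e^{-nL_R}$, where
\begin{equation}
L_R(\theta)=L_N(\theta)-\frac{\eta}{4}|\nabla L_N(\theta)|^2,
\label{eq:effective}
\end{equation}
and the mean of $NL_R$ has the correct penalty $(d/2)\ln N$.
The gradient term is known from the first-order effective action of lattice Langevin simulations \cite{Batrouni}.
We will show that it suffices at finite $\eta$ for every analytic singularity.

\textit{Singular models.---}
A \emph{well} is a nonempty compact set $\Theta$ on which $L$ is constant, such that $L$ is strictly larger at all other points of a neighborhood.
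It need not be a global minimum.
Fix $\theta_*\in\Theta$ and put $K=L-L(\theta_*)$ and $K_N=L_N-L_N(\theta_*)$.
We make two assumptions on the model, which are local versions of Watanabe's analyticity and variance conditions.

(A1) The function $\ell(x,\cdot)$ extends holomorphically to a fixed complex neighborhood of the open parameter domain. Its supremum over each compact subset of this neighborhood is square integrable in $x$.

(A2) Near $\Theta$, $\mathrm{Var}_x[\ell(x,\theta)-\ell(x,\theta_*)]$ is at most a constant times $K(\theta)$.

The prior density satisfies $|\ln\varphi(\theta)|\le \mathrm{const}\,(1+|\theta|^2)$, as a Gaussian does.

Resolution of singularities \cite{Hironaka,BierstoneMilman} gives a proper analytic map $g$ from a manifold onto a neighborhood of $\Theta$, which is an isomorphism off $\Theta$.
Every point of $g^{-1}(\Theta)$ is the center of a chart in which
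\begin{equation}
K(g(u))=u^{2k}=\prod_iu_i^{2k_i},\qquad |\det g'(u)|=b(u)\prod_i|u_i|^{h_i},
\label{eq:resolution}
\end{equation}
with nonnegative integers $k_i,h_i$ and an analytic function $b>0$.
For $k_i>0$ put $\lambda_i=(h_i+1)/(2k_i)$, and define
\begin{equation}
\Lambda(u)=\min\{\lambda_i:k_i>0,\ u_i=0\},\qquad \lambda(\theta)=\min_{g(u)=\theta}\Lambda(u).
\end{equation}
Here $\Lambda(u)$ is the RLCT of the image of a small neighborhood of $u$, and it takes finitely many rational values.
The function $\lambda(\theta)$ is the LLC, and $\lambda=\min_\Theta\lambda(\theta)$ is the RLCT of the well.
When $\Theta$ is the set of global minima, Watanabe's theorem \cite{Watanabe2013} for the equilibrium tempered posterior reads
\begin{equation}
\E_\beta[NL_N]=NL_N(\theta_*)+\lambda\ln N+O_p(\sqrt{\ln N}).
\label{eq:watanabe}
\end{equation}
To this accuracy, $\lambda\ln N$ is also the relative entropy of that posterior to the prior.

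\textit{Non-equilibrium extension.---}
The resource $R$ consists of the update (\ref{eq:update}), its initial law, and a number $T$ of steps.
Our only assumption on the dynamics is that noiseless descent is stable and reaches the well.

(A3) We have $\eta\max_\Theta\|\nabla^2L\|<2$. The initial law is supported in a fixed compact set of points whose orbits under $\Phi(\theta)=\theta-\eta\nabla L(\theta)$ stay in the parameter domain and approach $\Theta$.

To define the chain on all of $\mathbb{R}^d$, we multiply $K$ and $K_N$ by a smooth, compactly supported cutoff that equals one near these orbits and near $\Theta$.
We show below that this alters the trajectory only with exponentially small probability.

Let $q_t$ be the density of $\theta_t$ given the data, and let $q_R$ be the average of $q_t$ over $T/2<t\le T$.
We define
\begin{equation}
\WBIC_R=\E_{q_R}[NL_R(\theta)],\qquad \lambda_R=\frac{\KL(q_R\|\varphi)}{\ln N}.
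\label{eq:definitions}
\end{equation}
The first quantity uses only losses and gradients along the trajectory.
The second measures the information stored in the parameters \cite{HintonVanCamp}.
We aim to prove Eq.~(\ref{eq:watanabe}) for these two quantities.

We begin with the geometry of the effective loss.
Choose $M<2/\eta$ with $\|\nabla^2L\|<M$ near $\Theta$.
There $0\le K(\theta-\nabla K/M)\le K-|\nabla K|^2/(2M)$, and hence
\begin{equation}
|\nabla K|^2\le2MK,\qquad (1-\eta M/2)K\le K_\eta\equiv K-\tfrac{\eta}{4}|\nabla K|^2\le K .
\label{eq:comparable}
\end{equation}
An analytic function that is $O(|u^k|)$ is divisible by $u^k$, because its $u_i$-derivatives of order less than $k_i$ vanish on $u_i=0$.
Therefore $(\nabla K)\circ g$ is divisible by $u^k$, and $K_\eta\circ g$ is $u^{2k}$ times a positive analytic function.
Absorbing this function into one coordinate, we may assume that Eq.~(\ref{eq:resolution}) holds for $K_\eta$ with the same exponents.

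Fix finitely many small cubical charts, with $|u_i|<1$, that cover $g^{-1}(\Theta)$.
Let $U$ be a bounded neighborhood of $\Theta$ so small that these charts cover $g^{-1}(\overline U)$, the preceding bounds hold on $\overline U$, and $K>0$ on $\overline U\setminus\Theta$.
Put $U_\epsilon=\{\theta\in U:K<\epsilon\}$.
Take smooth functions $\chi\ge0$, one per chart, compactly supported in that chart and in $g^{-1}(U)$, with $\sum\chi\le1$ and with equality near $g^{-1}(\Theta)$.

The data enter through $\Xi=\sqrt N(K_N-K)$, a normalized sum of independent centered terms.
By (A2), each term, composed with $g$, has $L^2$ norm $O(|u^k|)$.
Its Taylor coefficients at monomials not divisible by $u^k$ therefore vanish almost surely; this is Watanabe's standard form \cite{Watanabe2009}.
By (A1), $\Xi$ and $(\Xi\circ g)/u^k$ are holomorphic, with second moments bounded locally uniformly and independently of $N$.
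Cauchy's formula then bounds the second moment of
\begin{equation}
B_N=\|\Xi\|_{C^3}+\max_{\rm charts}\|(\Xi\circ g)/u^k\|_{C^1}.
\end{equation}
Thus $B_N=O_p(1)$, and it suffices to work with data satisfying $B_N\le B$ for an arbitrary constant $B$.
From now on $N$ is large, and $C,c>0$ denote constants that may depend on $B$ but not on $N$ or $T$.

Define the empirical and population energies
\begin{equation}
S=n\left(K_N-\tfrac{\eta}{4}|\nabla K_N|^2\right),\qquad s=nK_\eta\ \text{ on }U,\qquad s=n\ \text{ off }U.
\end{equation}
On $U$ we have $S-s=nN^{-1/2}(\Xi-\frac\eta2\nabla K\cdot\nabla\Xi)-\frac\eta4\beta|\nabla\Xi|^2$.
The bracket is divisible by $u^k$, and $nN^{-1/2}|u^k|=\sqrt{\beta s}$.
With $D_i=u_i\,\partial/\partial u_i$, it follows that
\begin{equation}
|S-s|+|D_i(S-s)|\le C\sqrt\beta\,(1+\sqrt s).
\label{eq:fluctuation}
\end{equation}

Next we confine the chain.
For small $\epsilon$, the \L{}ojasiewicz gradient inequality gives $\nabla K\ne0$ on $\overline{U_\epsilon}\setminus\Theta$.
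Also $K\circ\Phi\le K-\eta(1-\eta M/2)|\nabla K|^2$ on $\overline{U_\epsilon}$.
So $\Phi$ maps $\overline{U_\epsilon}$ to a compact subset of $U_\epsilon$.
By compactness, some iterate $\Phi^{t_\epsilon}$ with $t_\epsilon\ge1$ does the same to the initial set.
Both properties tolerate a small fixed error in each step.
A step of Eq.~(\ref{eq:update}) exceeds this error with probability at most $e^{-cn}$.
A union bound, together with the crude estimate $\E|\theta_t|^4\le Ct^4$, shows that for $t_\epsilon\le t\le e^{\sqrt n}$ the density $q=q_t$ satisfies
\begin{equation}
q(\mathbb{R}^d\setminus U_\epsilon)\le e^{-cn},\qquad \E_q|\theta|^2\le C,\qquad q\le Cn^{d/2}.
\label{eq:admissible}
\end{equation}
The last bound holds because $q_t$ is a Gaussian convolution.
These bounds pass to $q_R$, and they imply $-C\le\E_q\ln q\le C\ln n$.

For a positive smooth density $q$, define the relative score and the relative Fisher information by
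\begin{equation}
v=\nabla\ln q+\nabla S,\qquad I(q)=\E_q|v|^2 .
\end{equation}
We abbreviate $I_t=I(q_t)$ and $\mathcal E_t=\E\,s(\theta_t)$.

\textit{Entropy production.---}
Let $P(\theta,\theta')$ be the transition density of Eq.~(\ref{eq:update}).
The entropy produced in one step is the relative entropy between the forward and backward joint laws \cite{Seifert},
\begin{equation}
\sigma_t=\KL(\mu\|\mu'),\qquad \mu=q_t(\theta)P(\theta,\theta'),\qquad \mu'=q_{t+1}(\theta')P(\theta',\theta).
\end{equation}

\begin{lemma}\label{lem:production}
If $\epsilon$ is small enough, then for $t_\epsilon\le t_1\le t<t_2\le e^{\sqrt n}$,
\begin{equation}
I_{t+1}\le C(1+n\sigma_t),\qquad
\mathcal E_{t_2}+\sum_{j=t_1}^{t_2-1}\sigma_j\le C\Big(\mathcal E_{t_1}+\ln n+\frac{t_2-t_1}{n}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Until $\epsilon$ is fixed at the end, the constants $C$ do not depend on it.

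(i) \emph{Approximate detailed balance.}
Expanding the Gaussian exponents, as for the Metropolis ratio of a Langevin proposal \cite{RobertsRosenthal}, gives
\begin{gather}
\ln\frac{P(\theta,\theta')}{P(\theta',\theta)}=S(\theta)-S(\theta')+r(\theta,\theta'),\\
r=n\Big[K_N(\theta')-K_N(\theta)-\tfrac12(\theta'-\theta)\cdot\big(\nabla K_N(\theta)+\nabla K_N(\theta')\big)\Big].
\end{gather}
The defect $r$ is $n$ times the error of the trapezoidal rule.
It is antisymmetric, and $|r|\le Cn|\theta'-\theta|^3$.
With $F_t=\E_{q_t}[S+\ln q_t]$ and $a_t=\int r\mu$, we have
\begin{equation}
\sigma_t=F_t-F_{t+1}+a_t.
\end{equation}
Antisymmetry gives $a_t+a_{t+1}=\int r(\mu-\mu')$.
Where $|r|\le1$ we use
\[
|r(\mu-\mu')|\le(\sqrt\mu-\sqrt{\mu'})^2+\tfrac12r^2(\mu+\mu'),
\]
and elsewhere we use $|r(\mu-\mu')|\le|r|(\mu+\mu')$.
Since $\int(\sqrt\mu-\sqrt{\mu'})^2\le\sigma_t$, we get $|a_t+a_{t+1}|\le\sigma_t+m_t+m_{t+1}$, where $m_t=\int\min(r^2,|r|)\mu$.
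Summation yields
\begin{equation}
\sum_{t=t_1}^{t_2-1}\sigma_t\le2(F_{t_1}-F_{t_2})+2\sum_{t=t_1}^{t_2}m_t+|a_{t_1}|+|a_{t_2}|.
\label{eq:balance}
\end{equation}
Put
\[
G=(1+n|\nabla K_N|^2)^{1/2},\qquad \phi(G)=\frac{G^4}{n+\sqrt n\,G^3},\qquad w_t=\E_{q_t}[G^2\phi].
\]
One step has length at most $Cn^{-1/2}G(1+|\xi_t|)$, and $G^2\phi$ is comparable to $\min(G^6/n,G^3/\sqrt n)$.
Hence $m_t\le Cw_t$.
Since $1\le G\le C\sqrt n$, we also have $G^4\le CnG^2\phi$.

(ii) \emph{The score.}
Differentiating the Gaussian convolution gives
\begin{equation}
\nabla\ln q_{t+1}(\theta')=-\frac n{2\eta}\,\E\big[\theta'-\theta_t+\eta\nabla K_N(\theta_t)\,\big|\,\theta_{t+1}=\theta'\big].
\label{eq:score}
\end{equation}
In particular, $I_{t+1}$ is finite.
Replace the conditional law of $\theta_t$ by the Gaussian $P(\theta',\cdot)$.
By Taylor expansion at $\theta'$, the right side becomes
\[
-n\big(\nabla K_N-\tfrac\eta2\nabla^2K_N\nabla K_N\big)+O(G^2)=-\nabla S+O(G^2).
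\]
The relative entropy of the conditional law to $P(\theta',\cdot)$ has mean $\sigma_t$, by the chain rule.
Talagrand's inequality \cite{Talagrand} bounds the squared Wasserstein distance to a Gaussian with variance $2\eta/n$ per coordinate by $4\eta/n$ times the relative entropy.
The integrand in Eq.~(\ref{eq:score}) is $C$-Lipschitz in $\theta_t$, so the replacement has mean square error at most $Cn\sigma_t$.
Therefore
\begin{equation}
I_{t+1}\le Cn\sigma_t+C\,\E_{q_{t+1}}G^4\le Cn(\sigma_t+w_{t+1}).
\label{eq:fisher}
\end{equation}

(iii) \emph{Large gradients.}
For the compactly supported field $X=\phi(G)\nabla K_N$, integration by parts against $q_t$ gives $\E[X\cdot\nabla S]=\E[\nabla\cdot X]+\E[X\cdot v]$.
We have $|\nabla\cdot X|\le C\phi$, because $|G\phi'|\le4\phi$.
On $U_\epsilon$,
\[
X\cdot\nabla S\ge(1-\eta M/2)\,\phi\,(G^2-1),\qquad \phi\le G/\sqrt n\le C\sqrt\epsilon .
\]
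The complement of $U_\epsilon$ contributes exponentially little, by Eq.~(\ref{eq:admissible}).
The Cauchy--Schwarz inequality thus gives
\[
w_t\le C\,\E\phi+C\big[(I_t/n)\sqrt\epsilon\,(w_t+1/n)\big]^{1/2}+1/n.
\]
For any $G_0\ge1$ we have $\E\phi\le w_t/G_0^2+G_0^4/n$.
Taking $G_0$ to be a large constant, we find $w_t\le C/n+C\sqrt\epsilon\,I_t/n$.
For small $\epsilon$, this and Eq.~(\ref{eq:fisher}) imply
\begin{equation}
w_{t+1}\le C/n+C\sqrt\epsilon\,\sigma_t,
\label{eq:w}
\end{equation}
and hence the first claim.

(iv) \emph{Conclusion.}
Since $G^2\le C(1+s)$, the boundary terms satisfy
\[
|a_t|+w_t\le Cn^{-1/2}\,\E_{q_t}G^3\le C\sqrt\epsilon\,\mathcal E_t+C.
\]
Equations (\ref{eq:fluctuation}) and (\ref{eq:admissible}) give $\mathcal E_t/2-C\le F_t\le2\mathcal E_t+C\ln n$.
Insert these bounds and Eq.~(\ref{eq:w}) into Eq.~(\ref{eq:balance}).
For small $\epsilon$, the terms $C\sqrt\epsilon\sum\sigma_t$ and $C\sqrt\epsilon\,\mathcal E_{t_2}$ can be absorbed on the left.
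This proves the second claim.
\end{proof}

\textit{Energy and entropy.---}
We now fix $\epsilon$, small enough also that $\sum\chi=1$ on $g^{-1}(U_\epsilon)$.
Consider any positive smooth density $q$ that satisfies Eq.~(\ref{eq:admissible}) and has $I=I(q)<\infty$.
Expectations refer to $q$, lifted through $g$.

On each orthant of a chart we use the coordinates $z_i=-\ln|u_i|$, as in the equilibrium analysis of Ref.~\cite{Bhattacharya}.
Then $D_i=-\partial/\partial z_i$, and the density of $z$ is
\begin{equation}
\varrho=(q\circ g)\,b\,e^{-A},\qquad A=\sum_i(h_i+1)z_i.
\end{equation}
We have $D_is=2k_is$ and $D_i\ln(q\circ g)=u_i\,v\cdot\partial_ig-D_iS$.
By Eq.~(\ref{eq:fluctuation}),
\begin{equation}
D_i\ln\varrho=h_i+1-2k_is+e_i,\qquad |e_i|\le C|u_i|(1+|v|)+C\sqrt\beta\,(1+\sqrt s).
\label{eq:logdensity}
\end{equation}
Let $\psi$ be locally Lipschitz in $z$ and vanish near the boundary of the chart, with $\psi$ and $D_i\psi$ of polynomial growth in $z$.
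Integration by parts gives
\begin{equation}
\E\big[D_i\psi+(h_i+1-2k_is+e_i)\psi\big]=0 .
\label{eq:virial}
\end{equation}
This is the classical equipartition argument \cite{Tolman} in resolved coordinates.
The departure from equilibrium enters only through $|u_i||v|$, which is suppressed near $u_i=0$.

Let $\kappa\in(0,1/2]$ be the minimum of $1/\sum_i2k_i$ over the charts.

\begin{lemma}\label{lem:energy}
We have $\E s\le C(1+n^{-2\kappa}I)$. If $I\le n^\kappa$, then $\E[s\ln(2+s)]\le C$.
\end{lemma}

\begin{proof}
In this proof, $i$ and $j$ run over the indices with positive exponent $k_i$ or $k_j$.
Put $\omega_i=u_i^{-2}/\sum_ju_j^{-2}$.
Then
\[
\sum_i\omega_i=1,\qquad |D_i\omega_i|\le2,\qquad |u_i|\,\omega_i\le\min_j|u_j|\le(s/n)^\kappa.
\]
Take $\psi=\chi\omega_if(s)$ in Eq.~(\ref{eq:virial}), with $f=1$ or $f=\ln(2+s)$.
Dividing by $2k_i$ and summing over $i$ and the charts gives
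\[
\E[sf]\le C\,\E[(1+\sqrt s)f]+C\,\E[f\,(s/n)^\kappa|v|].
\]
The first term on the right is at most $\E[sf]/2+C$.
By the Cauchy--Schwarz and Jensen inequalities,
\[
\E[sf]\le C+C(\sup f)\sqrt I\,(\E s/n)^\kappa.
\]
For $f=1$ this gives the first claim, since $\kappa\le1/2$.
The second then follows from $\sup\ln(2+s)\le C\ln n$.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $I\le n^\kappa$, then $\E\ln q=(\ln n)\,\E s+O(\Delta)$, where $\Delta=\sqrt{\ln N}+\ln(1+I)$.
\end{lemma}

\begin{proof}
We compare both sides with $\sum_{\rm charts}\E[\chi A]$.
The bound $\varrho\le Cn^{d/2}e^{-\sum z_i}$ implies $\E[\chi z_i^2]\le C\ln^2n$.

For the energy, put $z_0=\ln(1+I)$ and take $\psi=\chi\,(z_i-z_0)_+$ in Eq.~(\ref{eq:virial}), for each $i=1,\dots,d$.
Then $|D_i\psi|\le C$ and $|u_i|\psi\le e^{-z_0}$.
Since $\E s\le C$,
\[
\E|e_i\psi|\le C\,\frac{1+\sqrt I}{1+I}+C\sqrt\beta\,\ln n\le C\sqrt{\ln N}.
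\]
Replacing $(z_i-z_0)_+$ by $z_i$ in the remaining term costs at most $Cz_0$.
We sum over $i$ and use $\sum_i2k_iz_i=\ln(n/s)$.
Lemma~\ref{lem:energy} gives $\E|s\ln s|\le C$, so
\begin{equation}
\E[\chi A]=(\ln n)\,\E[\chi s]+O(\Delta).
\label{eq:Aenergy}
\end{equation}

For the entropy, let $\pi=\chi\varrho$ on an orthant, extended by zero to all $z\in\mathbb{R}^d$. Then
\[
\E[\chi\ln q]=\E[\chi A]+\sum_{\rm orthants}\int\pi\ln\pi\,dz-\E[\chi\ln(\chi b)],
\]
and the last term is bounded.
Compare $\pi$ with a product of exponential densities of mean $\ln n$.
Gibbs' inequality and $\E[\chi z_i]\le C\ln n$ give $\int\pi\ln\pi\ge-d\ln\ln n-C$.
In the other direction, $\pi$ has mass at most one, so Jensen's inequality and the Sobolev inequality $\|\pi\|_{d/(d-1)}\le\|\nabla_z\pi\|_1$ give
\[
\int\pi\ln\pi\le d+d\ln_+\|\nabla_z\pi\|_1 .
\]
Here $\ln_+=\max(\ln,0)$, and the supremum norm is meant when $d=1$.
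Equation (\ref{eq:logdensity}) gives $\|\nabla_z\pi\|_1\le C(1+\sqrt I)$.
Hence $\E[\chi\ln q]=\E[\chi A]+O(\Delta)$.

It remains to combine this with Eq.~(\ref{eq:Aenergy}) and sum over the charts.
By Eq.~(\ref{eq:admissible}), the leftover density $(1-\sum\chi)q$ contributes $O(1)$ to both $\E s$ and $\E\ln q$; the lower bound for the latter follows by comparison with a standard Gaussian.
\end{proof}

We can now state the finite-time analogue of Eq.~(\ref{eq:watanabe}).

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $N^{1-\kappa/2}\le T\le e^{\sqrt n}$. Then $I(q_R)=O_p(1+N/T)$ and
\begin{equation}
\WBIC_R=NL_N(\theta_*)+\lambda_R\ln N+O_p\big(\sqrt{\ln N}+\ln_+(N/T)\big),
\label{eq:main}
\end{equation}
uniformly in $T$ and in the initial law.
Equation (\ref{eq:main}) also holds with $q_R$ replaced in Eq.~(\ref{eq:definitions}) by the endpoint law $q_t$, for all but a fraction $e^{-\sqrt{\ln N}}$ of the times $t\in(T/2,T]$.
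\end{theorem}

\begin{proof}
We first remove the initial energy, which may be of order $n$.
Put $J=\lceil1/\kappa\rceil$ and consider a window of $\lfloor\min(T,n)/(4J)\rfloor$ steps after a time $t_1\ge t_\epsilon$.
By Lemma~\ref{lem:production}, it contains a time $t$ with $I_t\le CN^{\kappa/2}(\mathcal E_{t_1}+\ln n)$.
Lemma~\ref{lem:energy} then gives $\mathcal E_t\le C(1+n^{-\kappa}\mathcal E_{t_1})$.
Starting from $\mathcal E_{t_\epsilon}\le Cn$ and repeating this $J$ times, we reach a time $t_0\le T/2$ with $\mathcal E_{t_0}\le C$.

Lemma~\ref{lem:production} on $[t_0,T]$ shows that the average of $I_t$ over $(T/2,T]$ is at most $C(1+N/T)$.
Fisher information is convex, so $I(q_R)\le C(1+N/T)\le n^\kappa$.
By Eq.~(\ref{eq:fluctuation}) and Lemma~\ref{lem:energy},
\[
\WBIC_R-NL_N(\theta_*)=(\ln N)\,\E S=(\ln n)\,\E s+O(\sqrt{\ln N}).
\]
Also $\KL(q_R\|\varphi)=\E\ln q_R+O(1)$.
Lemma~\ref{lem:entropy} now gives Eq.~(\ref{eq:main}).
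By Markov's inequality, $I_t\le C(1+N/T)e^{\sqrt{\ln N}}\le n^\kappa$ outside the stated fraction of times, and the same argument applies to these $q_t$.
\end{proof}

\textit{Resource-dependent complexity.---}
The coefficient $\lambda_R$ was defined as an amount of information.
We next show that it is an average of RLCTs.
Call the well \emph{locally monomial} if each of its points has analytic coordinates $y$ in which $K$ lies between two positive multiples of a finite sum $\sum_\alpha y^{2\alpha}$.
Regular minima, nondegenerate manifolds of minima, and normal crossings are of this type.

\begin{theorem}\label{thm:rlct}
Assume (A1)--(A3) and $N\le T\le e^{\sqrt n}$.
Every sequence of data sets with $N\to\infty$ and bounded $B_N$ has a subsequence along which the lift of $q_R$ converges weakly to a probability measure $\nu$ on $g^{-1}(\Theta)$.
Along any such subsequence,
\begin{equation}
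\lambda_R\to\int\Lambda(u)\,\nu(du)\ \ge\ \int\lambda(g(u))\,\nu(du)\ \ge\ \lambda .
\label{eq:average}
\end{equation}
For a locally monomial well the first inequality is an equality, so $\lambda_R$ tends to the mean LLC at the limiting position of the learner.
\end{theorem}

\begin{proof}
Here $I(q_R)\le C$.
By Lemmas~\ref{lem:energy} and \ref{lem:entropy}, $s$ is uniformly integrable and $\lambda_R-\E s\to0$.
Since $g$ is proper and $\E s\le C$, the laws of $(u,s)$ are tight and $u$ concentrates on $g^{-1}(\Theta)$.
Let $\Pi$ be a subsequential limit, with first marginal $\nu$.

Let $f(u,s)$ be smooth and compactly supported in $u$ within a chart, with $f$, $\partial_uf$ and $s\partial_sf$ bounded.
Let $\vartheta\ge0$ be a smooth bump function equal to one near zero.
For $k_i>0$, take $\psi=f\,\vartheta(u_i/\rho)$ in Eq.~(\ref{eq:virial}).
Then $\E|e_i\psi|\le C(\rho+\sqrt\beta)$.
We let $N\to\infty$ and then $\rho\to0$.
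The terms containing $u_i\partial_{u_i}f$ or $\vartheta'$ vanish by dominated convergence, leaving
\begin{equation}
\int_{u_i=0}\big[s\partial_sf+(\lambda_i-s)f\big]\,d\Pi=0 .
\label{eq:limit}
\end{equation}
Taking $f$ independent of $s$ shows that $\E_\Pi[s|u]=\lambda_i$ for $\nu$-almost every $u$ with $u_i=0$.
This holds for each $i$ with $k_i>0$.
So at almost every $u$, all the ratios defining $\Lambda(u)$ coincide and $\E_\Pi[s|u]=\Lambda(u)$.
This proves Eq.~(\ref{eq:average}).

In the locally monomial case, choose a multiple $K_0$ of $\sum_\alpha y^{2\alpha}$ with $K_0\ge2K_\eta$.
By divisibility, $\gamma=(K_0/K_\eta)\circ g\ge2$ is analytic.
Equation (\ref{eq:limit}) with test functions $f(u)e^{(1-\gamma)s}$ gives
\begin{equation}
\E_\Pi\big[e^{(1-\gamma)s}(\Lambda(u)-\gamma s)\,\big|\,u\big]=0 .
\label{eq:tilt}
\end{equation}
Locally, $\Theta$ is a union of strata $Z=\{y:y_i=0\text{ exactly for }i\in\mathcal I\}$.
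The RLCT of a sum of squared monomials is the reciprocal of its Newton distance \cite{Lin}.
By linear programming duality, the LLC on $Z$ is therefore
\[
\lambda_Z=\min\Big\{\sum_{i\in\mathcal I}c_i:\ c_i\ge0,\ \sum_{i\in\mathcal I}2\alpha_ic_i\ge1\text{ for all }\alpha\Big\}.
\]
For a minimizer, put $X=\sum_{i\in\mathcal I}c_iy_i\,\partial/\partial y_i$.
This field satisfies $XK_0\ge K_0$, vanishes on $Z$, and has divergence $\lambda_Z$ there.
Let $\psi=f(y)\vartheta(|y_{\mathcal I}|/\rho)$, where $f\ge0$ is smooth and compactly supported where $y_i\ne0$ for all $i\notin\mathcal I$.
Integrating the divergence of $\psi\,q_R\,e^{S-nK_0}X$ gives
\[
\E\big[e^{S-nK_0}\big(X\psi+\psi\,\nabla\cdot X+\psi\,X\cdot v-\psi\,nK_0\big)\big]\ge0 .
\]
By Eq.~(\ref{eq:fluctuation}), $(1+s)|e^{S-nK_0}-e^{(1-\gamma)s}|\to0$ uniformly.
The term containing $v$ is $O(\rho)$.
The same two limits as before, followed by Eq.~(\ref{eq:tilt}), give
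\[
\int_{g^{-1}(Z)}f\,e^{(1-\gamma)s}\,\big(\lambda_Z-\Lambda(u)\big)\,d\Pi\ge0 .
\]
Since $\Lambda\ge\lambda_Z$ on $g^{-1}(Z)$, equality $\Lambda=\lambda_Z$ holds there almost everywhere.
\end{proof}

Two examples show that the time scale in Theorem~\ref{thm:main} is sharp and that the theorem applies far from equilibrium.
Both use the model $p(1|\theta)=e^{-K(\theta)}$ with all observations equal to $1$.
Then $L_N=L=K$, and (A1) and (A2) hold for any nonnegative polynomial $K$.

We first bound the distance that the learner can travel.
Start at a point $\theta_0\in\Theta$, so that we may take $t_\epsilon=1$ and have $\mathcal E_1\le C$.
For $2\le T\le N/\ln^6N$, Lemma~\ref{lem:production} gives $\mathcal E_t+\sum_{1\le j<t}\sigma_j\le C\ln n$ for $t\le T$, and $I(q_R)\le CN/T$.
Let $b_t$ be the mean increment of $|\theta-\theta_0|$ in step $t$.
This increment is antisymmetric in the two endpoints, and its mean square is at most $C(\ln n)/n$.
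As in step (i) above, $b_t+b_{t+1}$ is its integral against $\mu-\mu'$.
The Cauchy--Schwarz inequality gives $|b_t+b_{t+1}|\le C(\sigma_t\ln n/n)^{1/2}$.
Summing over $t$, we obtain
\[
\E_{q_R}|\theta-\theta_0|\le \ell_T\equiv C\sqrt{T/n}\,\ln n.
\]
Suppose that, near $\theta_0$, the well is a smooth curve and $K\ge c\,\mathrm{dist}(\theta,\Theta)^2$.
The weight $e^{-s-|\theta-\theta_0|/\ell_T}$ then has mass $O(\ell_T\,n^{-(d-1)/2})$.
Indeed, $\ell_T\le C(\ln N)^{-3/2}$, so the region away from $\theta_0$ contributes less than any power of $1/N$.
Gibbs' inequality with this weight yields
\begin{equation}
\lambda_R\ln N\ge\frac{d-1}2\ln N+\frac12\ln\frac NT-\E s-O(\ln\ln N).
\label{eq:lower}
\end{equation}

For the first example, take $d=2$, $K=(|\theta|^2-1)^2$, and $T=\lfloor N^\tau\rfloor$ with $0<\tau<1$.
Here $g$ is the identity, $k=(1,0)$, $h=0$, and $|u_1|=\sqrt{s/n}$.
The $\sqrt\beta$ term in $e_1$ is absent because $\Xi=0$.
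Equation (\ref{eq:virial}) with $\psi=\chi$ gives
\[
|1-2\,\E s|\le C\big[(1+I)\,\E s/n\big]^{1/2}+o(1)\to0.
\]
Thus $\WBIC_R=(\frac12+o(1))\ln N$, whereas Eq.~(\ref{eq:lower}) gives $\lambda_R\ge\frac12+\frac{1-\tau}2-o(1)$.
The term $\ln_+(N/T)$ in Eq.~(\ref{eq:main}) is therefore necessary.
The leading-order identity holds for every model covered by the theorem at $T=N^{1-o(1)}$, and it fails for this model at every smaller positive exponent.

For the second example, take $d\ge3$, write $\theta=(y_1,\dots,y_d)$, and put
\begin{equation}
K=Q\,(Q+y_2^2),\qquad Q=(y_1^2+y_2^2-1)^2+y_3^2+\dots+y_d^2.
\end{equation}
The well is a circle, so there is no energy barrier within it.
We have $nK\le C$ within distance $n^{-1/4}$ of $(1,0,\dots,0)$, and hence $\lambda\le d/4$.
Start at $(0,1,0,\dots,0)$ and take $T=\lfloor N/\ln^6N\rfloor$.
Equation (\ref{eq:main}) holds with the equilibrium error $O(\sqrt{\ln N})$, and $\E s\le C$.
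Yet Eq.~(\ref{eq:lower}) gives $\liminf\lambda_R\ge(d-1)/2>\lambda$.
The criterion correctly reports the information held by the learner, although this differs from the equilibrium value at leading order.

Theorem~\ref{thm:main} also covers an initial law spread over the basins of finitely many wells.
We apply it to each basin and note that the relative entropy of a finite mixture differs from the mean of the relative entropies by $O(1)$.
The term $L_N(\theta_*)$ is then replaced by the occupation-weighted mean of the well bottoms, which gives a concrete meaning to the level $L_{R,\min}$ of Ref.~\cite{Ohzeki}.
A local minimum $\theta_*$ that lies in no compact well can be treated by changing the algorithm.
We introduce one auxiliary parameter $\zeta$ and add $(|\theta-\theta_*|^2+\zeta^2-\rho^2)^2$ to the loss.
For small $\rho$ this creates a compact well, preserves (A1) and (A2), and raises the LLC by $1/2$ wherever $\zeta\ne0$.
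The proofs apply because they never use the normalization of $p(x|\theta)$.

Some limits remain.
The dimension is fixed, and the constants depend on the model through its resolution.
Minibatch noise is not treated.
Theorem~\ref{thm:rlct} does not determine the occupation measure $\nu$, and it identifies $\lambda_R$ with the mean LLC only for locally monomial wells.

We finally return to time-bounded description length.
In Eq.~(\ref{eq:main}), $NL_N(\theta_*)$ is the residual loss and $\lambda_R\ln N=\KL(q_R\|\varphi)$ is the structural information within a fixed model class.
The latter is not epiplexity, whose definition involves a minimization over programs \cite{Finzi}.
It does justify the selection rule of Ref.~\cite{Ohzeki}, which minimizes $\WBIC_R$ plus the code length of the model and its protocol.
Consider finitely many candidates that satisfy (A1)--(A3), each with $N\le T\le e^{\sqrt n}$.
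With the effective loss (\ref{eq:effective}), the rule selects a candidate whose sum of residual loss, stored information, and model code length is within $O_p(\sqrt{\ln N})$ of the smallest.
The criterion can also be estimated directly.
By the uniform integrability in Lemma~\ref{lem:energy}, averaging $NL_R(\theta_t)$ over the second halves of independent runs gives $\WBIC_R$ up to $o_p(\ln N)$, however slowly the number of runs diverges.
This requires neither the endpoint density nor a resolution of singularities, and the runs need not have mixed.

\end{document}
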